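# Near-Linear-Time Algorithms for Maximum-Weight Induced Matchings and Minimum-Weight Chain Covers in Chordal Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bipartite graph is *chordal bipartite* if it has no induced cycle of length six or more. Klemz and Rote found maximum-weight induced matchings in linear time in the subclass of convex bipartite graphs. They asked for a fast combinatorial algorithm for the dual problem, the minimum-weight chain cover.

We compute a maximum-weight induced matching, and a linear-size representation of a minimum-weight chain cover, in $O(m\log n)$ time in every chordal bipartite graph with $n$ vertices and $m$ edges. The previous bounds for the matching were $O(m^4)$ with weights and $O(m^3)$ without. Chordal bipartite graphs are exactly the bipartite graphs in which the two optima agree for all weights.

For two-directional orthogonal ray graphs with a given weak ordering, we solve both problems in linear time. This includes all convex bipartite graphs and answers the question of Klemz and Rote.

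## 1 Introduction

**Problem Statement.** Let $G=(U,V,E)$ be a bipartite graph with $n$ vertices, $m$ edges, no isolated vertices, and edge weights $w\ge0$. We call the vertices of $U$ *rows* and those of $V$ *columns*, and we write $N(v)$ for the neighborhood of $v$. Edges $(r,c)$ and $(i,j)$ are *dependent* if $r\in N(j)$ or $c\in N(i)$, and *independent* otherwise. An *induced matching* is a set of pairwise independent edges. Its maximum weight is denoted by $\operatorname{opt}(G)$.

A *chain graph* is a bipartite graph whose row neighborhoods are nested, or equivalently, one without two independent edges. A *weighted chain cover* is a family of chain subgraphs of $G$ with positive multiplicities, such that the subgraphs containing any edge $e$ have total multiplicity at least $w(e)$. Its *weight* is the sum of all multiplicities. A chain subgraph contains at most one edge of an induced matching, so this weight is at least $\operatorname{opt}(G)$.

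A numbering of the rows and of the columns is *$\Gamma$-free* if, for all $r\le i$ and $c\le j$,

$$(r,c),\,(r,j),\,(i,c)\in E\ \Longrightarrow\ (i,j)\in E. \tag{$\Gamma$}$$

A bipartite graph has such a numbering if and only if it is chordal bipartite [2]. A doubly lexical ordering provides one [12], and it can be computed in $O(m\log n)$ time [14]. We assume that adjacency lists are sorted, and we charge unit time for adding, subtracting and comparing weights.

**Related Work.** The induced matching problem is NP-hard in bipartite graphs [4]. Chordal bipartite graphs have unbounded mim-width [3], so the general dynamic programs for that parameter do not give polynomial time on them.

Two lines of work on $\Gamma$-free structure are close to our methods. Capelli [6] counts the models of $\beta$-acyclic formulas using subproblems similar to our closed subgraphs. Chakraborty and Jo [7] describe a $\Gamma$-free matrix by a growing forest with ranks, in order to obtain short adjacency labels. Section 3 builds on their description.

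**Previous Work.** A bipartite graph is *convex* if its columns can be ordered so that each row neighborhood is an interval. For these graphs, Klemz and Rote [11] compute a maximum-weight induced matching in $O(n+m)$ time. They also compute a minimum chain cover in linear time for unit weights, and they leave the weighted cover open. For the larger class of two-directional orthogonal ray graphs, Takaoka, Tayu and Ueno [17] solve the weighted matching problem in $O(n^2+m\log n)$ time.

For chordal bipartite graphs, the best published bounds we know come from the square of the line graph, which is weakly chordal [5]. They are $O(m^3)$ for unit weights [10] and $O(m^4)$ for general weights [16]. Abueida, Busch and Sritharan [1] proved that maximum induced matchings and minimum chain covers have the same size in this class.

**Our Contribution.** Sections 2 and 3 give a deterministic $O(m\log n)$ algorithm for maximum-weight induced matchings in chordal bipartite graphs. This is the time that [14] takes just to find the ordering. Section 4 obtains a minimum-weight chain cover, represented as a flow, in $O(m)$ additional time.

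Section 5 solves both problems in $O(n+m)$ time for weakly ordered graphs, and hence for convex graphs. Section 6 shows that the weighted duality fails in every bipartite graph that is not chordal bipartite. We do not remove the factor $\log n$ for the whole class; see Section 7.

## 2 Maximum-Weight Induced Matchings

In Sections 2–4, the numbering is $\Gamma$-free. The *prefix* of a position $(i,j)$ consists of the positions $(r,c)$ with $r\le i$ and $c\le j$.

We assign a number $\delta(i,j)$, possibly negative, to each edge, and we put $\delta=0$ on non-edges. Let

$$\rho(i,j)=\sum_{c<j}\delta(i,c),\qquad \gamma(i,j)=\sum_{r<i}\delta(r,j).$$

Let $S(i,j)$ be the sum of $\delta$ over all other edges in the prefix of $(i,j)$ that are dependent on $(i,j)$. The recursion is

$$\delta(i,j)=\max\{-\rho(i,j),\ -\gamma(i,j),\ w(i,j)-S(i,j)\}. \tag{1}$$

Call an induced subgraph $Q$ *closed* if, for each of its edges $(i,j)$, it contains all neighbors $c<j$ of $i$ and all neighbors $r<i$ of $j$. The graph $G$ is closed, and so is the subgraph induced by any prefix. The *last edge* of $Q$ is its lexicographically largest edge. We write $\delta(Q)$ for the sum of $\delta$ over the edges of $Q$.

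**Lemma 1.** *Let $Q$ be closed, with last edge $(i,j)$. Then $Q-i$, $Q-j$ and $Q'=Q-N(i)-N(j)$ are closed. The edges of $Q$ missing from them are, respectively, all edges of $G$ in the prefix of $(i,j)$ that lie in row $i$, that lie in column $j$, and that are dependent on $(i,j)$.*

*Proof.* All edges of $Q$ lie in rows $r\le i$. Moreover,

$$\text{if $(r,c)$ is an edge of $Q$ and $r\in N(j)$, then $c\le j$.} \tag{$*$}$$

Otherwise $(\Gamma)$ would make $(i,c)$ a later edge of $Q$. Every column of $Q$ in $N(i)$ is also at most $j$. Thus all missing edges lie in the prefix.

Conversely, let $(r,c)$ be an edge in the prefix with $r\in N(j)$. Closedness at $(i,j)$ gives $r\in Q$, and closedness at $(r,j)$ gives $c\in Q$. The case $c\in N(i)$ is symmetric. This proves the description of the missing edges.

No edge of $Q$ follows row $i$ within a column, and by $(*)$ none follows column $j$ within a row. Hence $Q-i$ and $Q-j$ are closed.

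Finally, let $(r,c)$ be an edge of $Q'$. If a neighbor $c'<c$ of $r$ were in $N(i)$, then $(\Gamma)$ would give $c\in N(i)$. If a neighbor $r'<r$ of $c$ were in $N(j)$, then $c\le j$ by $(*)$, and $(\Gamma)$ would give $r\in N(j)$. Both are impossible, so $Q'$ is closed. ∎

**Lemma 2.** *Every closed subgraph $Q$ satisfies $\operatorname{opt}(Q)=\delta(Q)$.*

*Proof.* We use induction on the number of edges. Let $(i,j)$ be the last edge. An induced matching that covers both $i$ and $j$ contains $(i,j)$. By Lemma 1 and induction,

$$\begin{aligned}\operatorname{opt}(Q)&=\max\{\operatorname{opt}(Q-i),\ \operatorname{opt}(Q-j),\ w(i,j)+\operatorname{opt}(Q')\}\\&=\delta(Q)-\delta(i,j)+\max\{-\rho(i,j),\ -\gamma(i,j),\ w(i,j)-S(i,j)\}.\end{aligned}$$

By (1), this equals $\delta(Q)$. ∎

To recover an optimal matching, scan the edges in decreasing lexicographic order, skipping those with a deleted endpoint. According to the term that attains the maximum in (1), delete $i$, delete $j$, or select $(i,j)$ and delete $N(i)\cup N(j)$. This takes $O(m)$ time.

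It remains to evaluate $S$. Inclusion–exclusion gives

$$S(i,j)=\sum_{r\in N(j),\,r\le i}\rho(r,j)+\sum_{c\in N(i),\,c\le j}\gamma(i,c)-T(i,j), \tag{2}$$

where

$$T(i,j)=\sum_{r\in N(j),\,r<i}\ \sum_{c\in N(i),\,c<j}\delta(r,c).$$

The first two terms of (2) are running sums along a column and a row. The term $T$ is a sum over 4-cycles. We split it according to vertex degrees, in the spirit of Chiba and Nishizeki [8].

Start with $Q=G$. While $Q$ has an edge, take its last edge and delete the endpoint $v$ of larger degree in $G$, breaking ties arbitrarily. Let $\bar v$ be the other endpoint, and let $D(v)$ be the neighborhood of $v$ in $Q$ at this moment. We say that $v$ *owns* its edges to $D(v)$. Each edge has exactly one owner. By Lemma 1, $Q$ stays closed, and so $D(v)=\{u\in N(v)\mid u\le\bar v\}$. Put

$$X(v)=\{v'\in N(\bar v)\mid v'>v\},\qquad I(v)=\{v'\mid v\in X(v')\}.$$

For vertices that are never deleted, $D(v)$ and $X(v)$ are empty. The *insertion order* lists these vertices first, followed by the deleted vertices in reverse order of deletion.

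**Lemma 3.**
*(a) $\sum_v|X(v)|=\sum_v|I(v)|\le2m$.*
*(b) Every vertex of $X(v)$ comes after $v$ in the insertion order.*
*(c) If $v'>v$ has a neighbor in $D(v)$, then $v'\in X(v)$.*

*Proof.* Part (a) holds because $|X(v)|\le\deg\bar v\le\deg v$. When $v$ is deleted, the edge $v\bar v$ is last, so all vertices of $X(v)$ have already been deleted. This gives (b). For (c), apply $(\Gamma)$ to $v$, $v'$, their common neighbor, and $\bar v$. ∎

Write $\delta_v(u)$ for the value of $\delta$ on the edge joining $v$ and $u$, and define

$$\begin{aligned}
z_v(v')&=\sum_{u\in D(v)\cap N(v')}\delta_v(u)&&\text{for }v'\in X(v),\\
t_v(u)&=\sum_{v'\in I(v)\cap N(u)}z_{v'}(v)&&\text{for }u\in N(v),\\
\sigma_v(u)&=\sum_{u'\in D(v),\,u'\ge u}\delta_v(u')&&\text{for }u\in N(v).
\end{aligned}$$

Note that $\sigma_v(u)=0$ unless $u\in D(v)$.

**Lemma 4.** *For every edge $(i,j)$,*

$$T(i,j)=t_i(j)-\sum_{r\in N(j),\,r<i}\sigma_r(j)\ +\ t_j(i)-\sum_{c\in N(i),\,c<j}\sigma_c(i). \tag{3}$$

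*Proof.* By Lemma 3(c), $t_i(j)$ is the sum of $\delta(r,c)$ over all $r\in N(j)$ with $r<i$ and all $c\in D(r)\cap N(i)$. For such a row $r$, every $c\in D(r)$ with $c\ge j$ belongs to $N(i)$, by $(\Gamma)$. These terms add up to $\sigma_r(j)$. Removing them leaves exactly the terms of $T(i,j)$ whose edge is owned by its row. The second half of (3) accounts symmetrically for the edges owned by their column. ∎

**Algorithm 1.** For each vertex $v$ in insertion order:

1. Compute $t_v$.
2. For each $u\in D(v)$ in increasing order, compute $\delta_v(u)$ from (1)–(3), and update the running sums for (1) and (2) at $u$ and $v$.
3. Compute $z_v$.
4. For each $u\in D(v)$, add $\sigma_v(u)$ to the running sum for (3) at $u$.

The input for step 1 is available by Lemma 3(b). The inserted vertices always induce a closed subgraph, so the edges at any vertex are processed in increasing order of their other endpoints. Consequently, the running sums have the required values in step 2.

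Steps 1 and 3 each multiply a vector by a submatrix of the biadjacency matrix or of its transpose. We call such an operation a *product*. Its *size* is the number of rows plus the number of columns of the submatrix. The two submatrices have index sets $N(v),I(v)$ and $X(v),D(v)$, so all products together have size at most $7m$. These sets do not depend on the weights. All remaining work takes $O(m)$ time.

## 3 Products with $\Gamma$-Free Submatrices

We show that a product costs $O(\log n)$ time per row and column. The forests and ranks below, and the substance of Lemma 5, are due to Chakraborty and Jo [7]; we include proofs. Ranks of this kind were used earlier for mergeable trees [9]. Our additions are the keys and Lemma 6.

We maintain a rooted forest on the columns. At time $0$, all columns are isolated. At time $x$, each column of $N(x)$ except the last receives the next column of $N(x)$ as its parent. Every column counts as its own ancestor and descendant. Two columns are *comparable* if one is an ancestor of the other.

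A parent always follows its child in some row processed so far. By $(\Gamma)$, the set $N(x)$ therefore contains all ancestors of its members at time $x-1$. This has two consequences.

- **(F1)** At time $x$, the ancestors of $c\in N(x)$ are the columns $c'\ge c$ in $N(x)$.
- **(F2)** The descendant set of $c$ only grows. It can change at time $x$ only if $c\in N(x)$.

Let $s_x(c)$ be the number of descendants of $c$ at time $x$. The *rank* of $c$ at that time is $\lfloor\log_2s_x(c)\rfloor$. Incomparable columns have disjoint descendant sets, which gives a third property.

- **(F3)** Suppose a column has rank $k$ at time $x'$, and two of its descendants at that time had rank at least $k$ at time $x\le x'$. Then these two were comparable at time $x$.

The *size* of an edge $(r,c)$ is $s_r(c)$, and its *rank* is the rank of $c$ at time $r$. Ranks are nondecreasing along every row and every column. A *layer* of rank $k$ is a connected component of the graph formed by the edges of rank $k$. The layers partition $E$, and a vertex belongs to at most one layer of each rank.

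**Lemma 5.** *Let $H$ be a layer. The columns that have an edge of $H$ in rows $\le x$ are pairwise comparable at time $x$.*

*Proof.* Consider the graph of rank-$k$ edges in rows $\le x$. We prove by induction on $x$ that the columns of each component are pairwise comparable, and that a new row never joins two components. These two statements imply the lemma.

Let $P$ be the set of columns with a rank-$k$ edge in row $x$. Suppose that $u<u'$ in $P$ both have earlier rank-$k$ edges. Both have rank $k$ at time $x-1$, and by (F3), $u'$ is then an ancestor of $u$. All columns on the path between them have rank $k$ at that time.

Take a child $c$ and its parent $c'$ on this path, and let $r<x$ be the last row containing $c$. Then $c'$ follows $c$ in row $r$, and

$$s_{x-1}(c)=s_r(c)<s_r(c')\le s_{x-1}(c').$$

So $(r,c)$ and $(r,c')$ both have rank $k$. It follows that $u$ and $u'$ were already in one component.

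Thus row $x$ touches at most one old component $K$. The columns of $P$ are pairwise comparable by (F1). If $K$ exists, fix $u\in P\cap K$, and take columns $c\in K$ and $c'\in P$. If $c$ is an ancestor of $u$, then $c\in N(x)$, and (F1) applies. Otherwise $c$ is a descendant of $u$. It is then comparable with $c'$ by transitivity if $c'\ge u$, and by (F3) if $c'<u$. ∎

Fix a layer $H$ of rank $k$. For a vertex $v$ of $H$, let $f(v)$ and $\ell(v)$ be its first and last neighbor in $H$. Let $h(v)$ be the rank of the edge that precedes the edge to $f(v)$ in the adjacency list of $v$ in $G$. If this edge exists, then $h(v)<k$. Otherwise we put $h(v)=0$.

The *key* $\pi(v)$ is the size of the edge from $v$ to $f(v)$, rounded down to a multiple of $2^{h(v)}$. It lies in $[2^k,2^{k+1})$.

**Lemma 6.** *A row $r$ and a column $c$ of $H$ are adjacent in $H$ if and only if*

$$\pi(c)\ge\pi(r)\ \text{ and }\ f(c)\le r\le\ell(c),\qquad\text{or}\qquad\pi(c)<\pi(r)\ \text{ and }\ f(r)\le c\le\ell(r).$$

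*Proof.* Necessity is clear. For sufficiency, put $a=f(r)$. We first prove two implications.

*If $f(c)\le r$ and $c<a$, then $\pi(c)<\pi(r)$.* By Lemma 5, $c$ is a proper descendant of $a$ at time $r$. We claim that

$$s_r(c)\le s_r(a)-2^{h(r)}.$$

This is immediate if $a$ is the first column of row $r$. Otherwise, let $b$ precede $a$ in that row. At time $r$, the column $b$ is a child of $a$ of rank $h(r)<k$, whereas $c$ has rank at least $k$. So $c$ is not a descendant of $b$. It is not a proper ancestor of $b$ either, because $c<a$. The descendant sets of $b$ and $c$ are therefore disjoint, which proves the claim. Hence $\pi(c)\le s_r(c)<\pi(r)$.

*If $a\le c$ and $r<f(c)$, then $\pi(c)>\pi(r)$.* Put $x=f(c)$. We have $a\ne c$ because $f(a)\le r$. By Lemma 5, $a$ is a proper descendant of $c$ at time $x$. Since $x$ is the first row in which $c$ has an edge of rank $k$,

$$2^{h(c)}\le s_{x-1}(c)\le2^k\le s_{x-1}(a).$$

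Together with $a<c$, this shows that $a$ and $c$ were incomparable at time $x-1$. Therefore $s_x(c)\ge s_r(a)+2^{h(c)}$, and $\pi(c)>s_r(a)\ge\pi(r)$.

Under either alternative of the lemma, we thus have both $f(c)\le r$ and $a\le c$. By Lemma 5, $c$ is an ancestor of $a$ at time $r$, and (F1) gives $(r,c)\in E$. This edge lies weakly between two edges of $H$ in its row or in its column. It therefore has rank $k$ and belongs to $H$. ∎

**Lemma 7.** *Suppose that the index sets of products of total size $O(m)$ are known in advance. After $O(m\log n)$ preprocessing, each product of size $q$ can be evaluated in $O(q\log n)$ time once its vector is supplied.*

*Proof.* The edge sizes in row $x$ can be computed in $O(\deg x)$ time. For each $c\in N(x)$, subtract from $s_{x-1}(c)$ the values $s_{x-1}(c')$ of its old children $c'\in N(x)$. The result counts the columns whose lowest ancestor in $N(x)$ is $c$. Prefix sums along the row then give $s_x$. Thus all layers and keys are found in $O(m)$ time.

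For each rank $k$, set up the perfectly balanced search tree on the keys $1,\dots,2^{k+1}-1$. Each node stores a number and the total of its subtree. These trees have $O(n)$ nodes altogether. A multiple of $2^h$ has depth at most $k-h$. We can therefore change the number at $\pi(v)$, or sum the numbers on either side of $\pi(v)$, in $O(k-h(v)+1)$ time.

Let $R$ and $C$ be the index sets of a product, and suppose that we want $\sum_{c\in C\cap N(r)}\xi_c$ for each $r\in R$. In each layer that meets $R\cup C$, we make two sweeps, one for each alternative of Lemma 6.

- Sweep over the row indices. Add $\xi_c$ at key $\pi(c)$ just before position $f(c)$, and subtract it just after position $\ell(c)$. At position $r$, query the sum at keys $\ge\pi(r)$.
- Sweep over the column indices. Add $\xi_c$ at key $\pi(c)$ at position $c$. For each row $r$, query the sum at keys $<\pi(r)$ just before $f(r)$ and just after $\ell(r)$, and take the difference. Then undo the additions.

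The transposed product is handled in the same way. If a vertex belongs to layers of ranks $k_1<\dots<k_p$, its total cost, with $k_0=0$, is

$$O\Bigl(\sum_{l=1}^p(k_l-k_{l-1}+1)\Bigr)=O(\log n).$$

The $O(m\log n)$ sweep events of all products are independent of the vectors. During preprocessing, one radix sort arranges them by product, layer, sweep and position. ∎

Combining Lemmas 2 and 7 with Algorithm 1 gives our main result.

**Theorem 1.** *Given an edge-weighted chordal bipartite graph, an induced matching of maximum weight can be found in $O(m\log n)$ time.*

## 4 Minimum-Weight Chain Covers

For any function $\chi$ on $E$, let $\widehat\chi(i,j)$ be its sum over the edges in the prefix of $(i,j)$ that are dependent on $(i,j)$, including $(i,j)$ itself. The recursion (1) guarantees that

$$\text{all prefix sums of $\delta$ in rows and columns are nonnegative, and }\ \widehat\delta\ge w. \tag{4}$$

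We turn any function satisfying (4) into a chain cover of weight $\delta(G)$.

A *zigzag* consists of rows $r_1<\dots<r_k$ and columns $c_1>\dots>c_k$ such that the *positive corners* $(r_l,c_l)$ and the *negative corners* $(r_{l+1},c_l)$ are edges. Its function $\chi$ is $+1$ on the positive corners, $-1$ on the negative corners, and $0$ elsewhere.

We associate a subgraph $Z$ with the zigzag. Put $Y_l=\{j\in N(r_l)\mid j\ge c_l\}$. By $(\Gamma)$, we have $Y_1\subseteq\dots\subseteq Y_k$. For a row $i\ge r_1$, let $b$ be the largest index with $r_b\le i$. If $l<b$ and $c_{l+1}\in N(i)$, then $c_l\in N(i)$, again by $(\Gamma)$. So the neighbors of $i$ among $c_1,\dots,c_b$ are $c_1,\dots,c_p$ for some $0\le p\le b$. The neighborhood of $i$ in $Z$ is

$$Z(i)=\begin{cases}\{j\in N(i)\mid j\ge c_p\}&\text{if }p=b,\\ N(i)\cap Y_{p+1}&\text{if }p<b.\end{cases} \tag{5}$$

Rows before $r_1$ have no edges in $Z$.

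**Lemma 8.** *$Z$ is a chain graph. Every edge has $\widehat\chi\in\{0,1\}$, and every edge with $\widehat\chi=1$ belongs to $Z$.*

*Proof.* Put $Y_0=\emptyset$ and $Y_{k+1}=V$, and consider the rows with a fixed value of $p$.

The rows of the first kind in (5) are all adjacent to $c_p$. By $(\Gamma)$, their sets $Z(i)$ increase with $i$, starting from $Z(r_p)=Y_p$. If $p<k$, these rows precede $r_{p+1}$, so their sets are contained in $Y'=\{j\in Y_{p+1}\mid j\ge c_p\}$.

For rows of the second kind, $(\Gamma)$ shows that $Z(i)$ is a final segment of $Y_{p+1}$. If $p\ge1$, this segment contains $c_p$ and hence $Y'$. Thus the sets for each $p$ form a chain between $Y_p$ and $Y_{p+1}$, and $Z$ is a chain graph.

Now fix an edge $(i,j)$. If its prefix contains no positive corner, then it contains no corner at all, and $\widehat\chi(i,j)=0$. Otherwise, it contains the positive corners with indices $a,\dots,b$, for some $a\le b$, and the negative corners between them. Their total is $1$.

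Among these corners, the rows not adjacent to $j$ are $r_a,\dots,r_q$ for some $q\ge a-1$, because the sets $Y_l$ are nested. The columns not adjacent to $i$ are $c_{a'},\dots,c_b$, where $a'=\max\{a,p+1\}$. If $a'\le q$, the corners in the prefix that are independent of $(i,j)$ have total $1$, so $\widehat\chi(i,j)=0$. If $a'>q$, there are none, so $\widehat\chi(i,j)=1$.

In the latter case we must show that $j\in Z(i)$. For $p=b$, this follows from $j\ge c_b$. For $p<b$, we have $q<a'\le b$ and thus $j\in Y_{a'}$. It suffices to show that $a'=p+1$. Otherwise $a'=a>p+1$, and $c_a\le j<c_{a-1}$. Applying $(\Gamma)$ to the rows $r_a,i$ and the columns $j,c_{a-1}$ gives $c_{a-1}\in N(i)$. This contradicts $p<a-1$. ∎

We now decompose $\delta$ into zigzags. Build a network whose nodes are a source, a sink, and the edges with $\delta\ne0$.

- Scan each row in increasing order. Cancel every negative entry against earlier positive entries, which are kept on a stack. This is possible by (4). Each cancelled amount becomes flow on an arc from the negative entry to the positive entry. The remainder of a positive entry is supplied by an arc from the source.
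- Scan each column in the same way, but direct the arcs from the positive entry to the negative entry. Send the remainders to the sink.

Each node $e$ other than the source and the sink has inflow and outflow $|\delta(e)|$. Creating an arc exhausts an entry in its scan, so there are at most $2m$ arcs, and the construction takes $O(m)$ time.

Arcs between entries lead to a larger row in the same column or to a smaller column in the same row. Hence the network is acyclic, and each source–sink path is a zigzag. Any decomposition of the flow into paths, with amounts $y_\nu$, gives $\delta=\sum_\nu y_\nu\chi_\nu$. Each $\chi_\nu$ has total $1$. By Lemma 8,

$$\sum_\nu y_\nu=\delta(G),\qquad\sum_{\nu:\,e\in Z_\nu}y_\nu\ \ge\ \widehat\delta(e)\ \ge\ w(e)\quad\text{for all }e\in E.$$

For the function $\delta$ from (1), this cover has weight $\operatorname{opt}(G)$ by Lemma 2, so it is optimal.

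Greedy path decomposition yields at most $2m$ zigzags, in $O(n)$ time each. Their multiplicities are integers if the weights are integers. For unit weights, Lemmas 1 and 2 show that each row prefix sum has the form $\operatorname{opt}(Q)-\operatorname{opt}(Q-i)\in\{0,1\}$. Then $|\delta|\le1$, and the zigzags have no corners in common.

**Theorem 2.** *Given an edge-weighted chordal bipartite graph, we can compute in $O(m\log n)$ time a flow of size $O(m)$ whose path decompositions are minimum-weight chain covers, via (5). Such a cover, with at most $2m$ zigzags, can be listed in $O(n)$ time per zigzag. For unit weights, the entire list takes $O(m)$ additional time.*

## 5 Linear Time for Weakly Ordered Graphs

A numbering is a *weak ordering* if, for all $r\le i$ and $c\le j$,

$$(r,j),\,(i,c)\in E\ \Longrightarrow\ (i,j)\in E. \tag{6}$$

The graphs with such an ordering are the two-directional orthogonal ray graphs [15]. For a convex graph, take the convex ordering of the columns and sort the rows by their last neighbors. This takes $O(n+m)$ time (see [11]) and gives a weak ordering. For an interval bigraph with a given model, sort both sides by right endpoints.

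Let $L^i$ be the first neighbor of row $i$, and let $B_j$ be the first neighbor of column $j$. By (6),

$$(i,j)\in E\iff L^i\le j\ \text{ and }\ B_j\le i. \tag{7}$$

Let $\Phi(x,y)$ be the maximum weight of an induced matching in the prefix of $(x,y)$. For all pairs $(i,j)$, put

$$M(i,j)=\Phi(B_j-1,\,L^i-1).$$

On edges, put $W=w+M$. The next lemma extends the recursion of [11].

**Lemma 9.** *$\Phi(x,y)$ is the maximum of $0$ and the values of $W$ on the edges in the prefix of $(x,y)$.*

*Proof.* Let $(r,c)$ and $(i,j)$ be independent edges with $r<i$. Then (6) forces $c<j$, and (7) gives $r<B_j$ and $c<L^i$. Conversely, all edges with $r<B_j$ and $c<L^i$ are independent of $(i,j)$. Hence $W(i,j)$ is the maximum weight of an induced matching with last edge $(i,j)$, and every such matching lies in the prefix of $(i,j)$. ∎

We compute $M$ on the edges by a sweep similar to the one that Nguyen, Pham and Do [13] use for unweighted permutation graphs. Keep the unswept columns in a doubly linked list, sorted by $(B_j,j)$ and preceded by a header. Each element stores a value, initially $0$.

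The invariant before step $y$ is the following: for each listed column $j$, the largest value stored strictly before $j$ is $\Phi(B_j-1,y-1)$.

**Algorithm 2.** For $y=1,\dots,|V|$:

1. For each row $i$ with $L^i=y$, walk through $N(i)$, which is an initial segment of the list by (7). The running maximum gives $M(i,j)$, and hence $W(i,j)$, for all $j\in N(i)$.
2. Remove $y$ from the list. Its predecessor keeps the larger of their two values.
3. For each edge $(r,y)$, let $u$ be the last listed neighbor of $r$, or the header if there is none. Raise the value of $u$ to $W(r,y)$ if it is smaller.

In step 3, the columns after $u$ are exactly those with $B_j>r$. So Lemma 9 shows that the invariant is maintained. The element $u$ maximizes $(B_j,j)$ among the neighbors $j>y$ of $r$. All these elements are precomputed by one backward scan of each row. The total time is $O(m)$, and an optimal matching is recovered by storing the edge responsible for each value.

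We also obtain $\Phi$ on all edges in $O(m)$ time. By Lemma 9 and its proof, $\Phi(i,j)$ is the maximum of $M(i,j)$ and the values of $W$ on the dependent edges in the prefix of $(i,j)$. As in (2), the latter maximum is obtained from running maxima along rows and columns. This time no correction for the overlap is needed.

For $0\le\tau<\operatorname{opt}(G)$, define

$$Z_\tau=\{e\in E\mid M(e)\le\tau<\Phi(e)\}.$$

**Lemma 10.** *Each $Z_\tau$ is a chain graph.*

*Proof.* Take $(i,j),(i',j')\in Z_\tau$ with $i<i'$ and $j\ne j'$. We show that $(i,j')$ or $(i',j)$ belongs to $Z_\tau$. We use (7) and the monotonicity of $\Phi$ throughout.

**Case 1: $j<j'$.** Both candidate pairs have $\Phi>\tau$. If $L^{i'}\le L^i$, then $(i',j)$ is an edge with $M(i',j)\le M(i,j)\le\tau$. If $B_{j'}\le B_j$, the same holds for $(i,j')$. Otherwise, both candidates have $M\le M(i',j')\le\tau$. If neither were an edge, we would have $i<B_{j'}$ and $j<L^{i'}$. This would give $M(i',j')\ge\Phi(i,j)>\tau$, a contradiction.

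**Case 2: $j>j'$.** The pair $(i',j)$ is an edge with $\Phi(i',j)>\tau$. We are done unless $M(i',j)>\tau$, which forces $L^i<L^{i'}\le j'$ and $B_{j'}<B_j\le i$. Then $(i,j')$ is an edge, and

$$M(i,j')\le M(i,j)\le\tau<M(i',j)\le\Phi(i,j').$$

Hence $(i,j')\in Z_\tau$. ∎

The interval endpoints $M(e)$ and $\Phi(e)$ cut $[0,\operatorname{opt}(G))$ into at most $m$ pieces, by Lemma 9. On each piece $Z_\tau$ is constant, and we take the length of the piece as its multiplicity. An edge $e$ is then covered with multiplicity $\Phi(e)-M(e)\ge w(e)$, and the total weight is $\operatorname{opt}(G)$.

**Theorem 3.** *Given a weakly ordered graph with edge weights, a maximum-weight induced matching and a minimum-weight chain cover can be computed in $O(n+m)$ time. The cover is represented by one interval $[M(e),\Phi(e))$ per edge. For convex bipartite graphs, no ordering needs to be supplied.*

## 6 Certification of Optimality

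By Section 4, any function $\delta$ satisfying the $3m$ linear inequalities (4) proves that $\operatorname{opt}(G)\le\delta(G)$. This gives a certificate of size $O(m)$ for an optimal matching. Outside the chordal bipartite class, chain covers cannot always certify optimality.

**Theorem 4.** *For a bipartite graph $G$, the minimum weight of a chain cover equals $\operatorname{opt}(G)$ for all nonnegative weights if and only if $G$ is chordal bipartite.*

*Proof.* Sufficiency was shown in Section 4; it also follows from [1, 5] and the theory of perfect graphs.

For necessity, take an induced cycle of length $2k\ge6$. We mark an odd number $h$ of its edges so that successive marks are one or two positions apart, and no three consecutive edges are marked. For odd $k$, mark every second edge. For even $k$, use two nonconsecutive gaps of length one and $k-1$ gaps of length two. Give weight $1$ to the marked edges and weight $0$ to all other edges of $G$.

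Successive marked edges are dependent, so $\operatorname{opt}(G)\le(h-1)/2$. The restriction of a chain subgraph to the cycle has no two independent edges, so its edges form a path of length at most three. It therefore contains at most two marked edges, and every cover has weight at least $h/2$. ∎

## 7 Outlook: Linear Time

We have not determined whether linear time is possible in all chordal bipartite graphs. Apart from finding the ordering, the only superlinear part of Theorems 1 and 2 is the evaluation of the products in Lemma 7. We evaluate these separately, although their vectors all derive from the same function $\delta$. It would be interesting to know whether they can be evaluated together in $O(m)$ time.

## References

[1] A. Abueida, A. H. Busch, R. Sritharan. A min–max property of chordal bipartite graphs with applications. *Graphs Combin.* 26 (2010).

[2] R. P. Anstee, M. Farber. Characterizations of totally balanced matrices. *J. Algorithms* 5 (1984).

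[3] J. Brault-Baron, F. Capelli, S. Mengel. Understanding model counting for β-acyclic CNF-formulas. *STACS* 2015.

[4] K. Cameron. Induced matchings. *Discrete Appl. Math.* 24 (1989).

[5] K. Cameron, R. Sritharan, Y. Tang. Finding a maximum induced matching in weakly chordal graphs. *Discrete Math.* 266 (2003).

[6] F. Capelli. Understanding the complexity of #SAT using knowledge compilation. arXiv:1701.01461 (2017).

[7] S. Chakraborty, S. Jo. Optimal labeling schemes for Γ-free matrices. arXiv:2610.29184 (2026).

[8] N. Chiba, T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.* 14 (1985).

[9] L. Georgiadis, H. Kaplan, N. Shafrir, R. E. Tarjan, R. F. Werneck. Data structures for mergeable trees. *ACM Trans. Algorithms* 7 (2011).

[10] R. B. Hayward, J. P. Spinrad, R. Sritharan. Improved algorithms for weakly chordal graphs. *ACM Trans. Algorithms* 3 (2007).

[11] B. Klemz, G. Rote. Linear-time algorithms for maximum-weight induced matchings and minimum chain covers in convex bipartite graphs. *Algorithmica* 84 (2022), 1064–1080. arXiv:1711.04496.

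[12] A. Lubiw. Doubly lexical orderings of matrices. *SIAM J. Comput.* 16 (1987).

[13] V. D. Nguyen, B. T. Pham, P. T. Do. Efficient algorithms for maximum induced matching problem in permutation and trapezoid graphs. *Fund. Inform.* 182 (2021).

[14] R. Paige, R. E. Tarjan. Three partition refinement algorithms. *SIAM J. Comput.* 16 (1987).

[15] A. M. S. Shrestha, S. Tayu, S. Ueno. On orthogonal ray graphs. *Discrete Appl. Math.* 158 (2010).

[16] J. Spinrad, R. Sritharan. Algorithms for weakly triangulated graphs. *Discrete Appl. Math.* 59 (1995).

[17] A. Takaoka, S. Tayu, S. Ueno. Dominating sets and induced matchings in orthogonal ray graphs. *IEICE Trans. Inf. Syst.* E97-D (2014), 3101–3109.
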